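\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\varpi}

\begin{document}

\title[Representation Growth]
{A Short Proof of Polynomial Representation Growth in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The number of complex irreducible representations of bounded degree has been
estimated for simple Lie groups in \cite{LL,GLM} and for finite groups of Lie type in
\cite{LS}. In positive characteristic, where no dimension formula is available in
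general, Guralnick, Larsen and Tiep \cite[Theorem 1.1]{GLT} found bounds that depend
neither on the rank nor on the characteristic $p$. They showed that the number of
restricted irreducible representations of degree at most $n$ of a simple algebraic group
is at most $n^{3.8}$ in type $A$, at most $n^{2.5}$ in the other types, and at most $n$
if $p=2$. They also obtained the bound $n^{2.5}$ for the covering groups of symmetric and
alternating groups.

We give a short proof of their theorem, with smaller exponents for algebraic groups.
Throughout, $n$ is a positive integer and $\zeta$ is the Riemann zeta function.

\begin{theorem}\label{main}
Fix an algebraically closed field $\FF$ of characteristic $p>0$.

{\rm (i)} For a simple algebraic group $\GC$ over $\FF$, of any type, the number
$R_n(\GC)$ of restricted irreducible representations of degree at most $n$ satisfies
$$R_n(\GC)\le n^2 \qquad\mbox{and}\qquad R_n(\GC)\le e^{2\zeta(s)}n^s
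  \quad\mbox{for every } s>1.$$
When $p=2$, it satisfies $R_n(\GC)\le n$.

{\rm (ii)} For a covering group $G$ of $\SSS_r$ or $\AAA_r$, $r\ge5$, the number $R_n(G)$
of irreducible $\FF G$-representations of degree at most $n$ satisfies
$R_n(G)\le n^{2.5}$ for all $n\ge2$. This also holds in characteristic $0$.
\end{theorem}

The condition $n\ge2$ in (ii) is implicit in \cite{GLT}: one has $R_1(G)=1$, except that
$R_1(G)=2$ when $G$ covers $\SSS_r$ and $p\ne2$. The second bound in (i) says that
restricted representation growth is at most $n^{1+o(1)}$, uniformly in $\GC$ and $p$.
The exponent $1$ cannot be lowered, since $R_n(\SL_2(\FF))=n$ for $n\le p$.

In \cite{GLT}, type $A$ is divided into three ranges of $n$, which are handled using
Premet's theorem \cite{Pr}, L\"ubeck's tables and numerical estimates. The other types
are then treated one at a time. Here none of these tools is needed, and all types are
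covered by a single inequality, Theorem \ref{bound}. Its closest predecessor is
\cite[Lemma 2.3]{GLT}, where the weights $\lam-\sum b_i\al_i$ with $0\le b_i\le a_i/2$
below a highest weight $\lam=\sum a_i\om_i$ are counted, and each nonzero one contributes
an orbit of length at least $r+1$ in rank $r$. We keep only those weights in which no
positive coefficient of $\lam$ can drop to zero. Each of their orbits is then long enough
to offset the number of ways of placing these coefficients on the Dynkin diagram, and the
rank disappears from the count. The orbit estimate that we use extends to all types the
one made for type $A$ and $p=2$ in the proof of \cite[Theorem 3.2]{GLT}.

For symmetric groups, the idea of bounding a dimension by repeated restriction goes back
to James \cite{J2}. It is combined with Kleshchev's branching rules in
\cite[Theorem 5.1]{GLT} and in the sharper bounds of Kleshchev, Morotti and Tiep
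\cite{KMT}, who also keep track of the first restriction having a one-dimensional
submodule. We replace the branching rules by the rank--nullity theorem, applied to a
$3$-cycle. This treats $\SSS_r$, $\AAA_r$ and their covers together. Three classical
facts are quoted, as Lemmas \ref{schur}--\ref{james}. Character tables enter only for
$n\le4$ and $r\le8$, and the entries needed are displayed in Lemma \ref{table}.

The bound on conjugacy classes of maximal subgroups in \cite[\S6]{GLT}, later sharpened
by H\"as\"a \cite{Ha}, uses the earlier sections of \cite{GLT} only through
\cite[Theorem 1.1]{GLT}. It can therefore be based on Theorem \ref{main} without change.

\section{Simple algebraic groups}

Let $\GC$ have rank $r$. Passing to a cover, we may take $\GC$ to be simply connected.
Write $\al_1,\dots,\al_r$ for the simple roots, $\om_1,\dots,\om_r$ for the fundamental
weights, $W$ for the Weyl group, and $L(\lam)$ for the irreducible module of highest
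weight $\lam$. A dominant weight $\lam=\sum a_i\om_i$ is {\it restricted} if all
$a_i\le p-1$, and its {\it support} is $\supp(\lam):=\{i\mid a_i>0\}$. We regard a subset
$J\subseteq\{1,\dots,r\}$ as a subdiagram of the Dynkin diagram, and let $W_J$ be the
subgroup generated by the corresponding simple reflections.

We need one standard fact about $W$.

\begin{lemma}\label{stab} {\rm \cite[Lemma 10.3B]{H}}
Distinct dominant weights lie in distinct $W$-orbits. The stabilizer of a dominant
weight is $W_J$, where $J$ is the complement of its support. \hfill$\Box$
\end{lemma}

\subsection{Weyl orbits}
For $0\le k\le r$ put
$$N_k:=\frac{(r+1)!}{(r+1-k)!}=(r+1)r\cdots(r+2-k),$$
so that $1=N_0<N_1<\dots<N_r$.

\begin{lemma}\label{orbit}
If $\mu$ is dominant and $|\supp(\mu)|=k$, then $|W\mu|\ge N_k$.
\end{lemma}

\begin{proof}
1) Let $K$ be a connected subdiagram and $i\in K$. The index
$[W_K:W_{K\setminus\{i\}}]$ is the length of the orbit of a fundamental weight in the
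reflection representation of $W_K$. This representation is irreducible and nontrivial, so
the orbit spans it and has sum zero. Hence
\begin{equation}\label{step}
  [W_K:W_{K\setminus\{i\}}]\ge|K|+1.
\end{equation}

2) Let $J$ be the complement of $\supp(\mu)$. A connected Dynkin diagram has, in total,
at most one branch node or multiple edge. So at most one component of $J$ is not of type
$A$. Call it $J_0$, with $J_0=\emptyset$ if there is none. Let $J_1,\dots,J_t$ be the
other components and put $r_i:=|J_i|$. Thus
$$|W_J|=|W_{J_0}|\prod_{i=1}^t(r_i+1)!,\qquad r_0+\dots+r_t=r-k.$$
We can enlarge $J_0$ to the whole diagram one node at a time, keeping it connected, so
(\ref{step}) gives $[W:W_{J_0}]\ge(r+1)!/(r_0+1)!$. Since
$(a+1)!\,(b+1)!\le(a+b+1)!$ for all $a,b\ge0$, we conclude that
\[|W\mu|=[W:W_J]\ge\frac{(r+1)!}{\prod_{i=0}^t(r_i+1)!}
  \ge\frac{(r+1)!}{(r-k+1)!}.\qedhere\]
\end{proof}

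\subsection{Weights of restricted modules}
The following lemma is a familiar $\mathfrak{sl}_2$ computation. It is valid for every
$p$ and every root system.

\begin{lemma}\label{box}
Let $\lam=\sum a_i\om_i$ be restricted. Then $\lam-\sum b_i\al_i$ is a weight of
$L(\lam)$ for all integers $b_i$ with $0\le b_i\le a_i$.
\end{lemma}

\begin{proof}
Let $v$ be a highest weight vector, and let $e_i,f_i$ be the Chevalley basis elements of
the Lie algebra of $\GC$ for the roots $\al_i,-\al_i$. We show by induction on
$\sum b_i$ that $w:=f_1^{b_1}\cdots f_r^{b_r}v$ is nonzero. This is clear if all $b_i=0$.
Otherwise let $i$ be the largest index with $b_i>0$. As $e_i$ commutes with $f_j$ for
$j\ne i$,
$$e_iw=b_i(a_i-b_i+1)\,f_1^{b_1}\cdots f_{i-1}^{b_{i-1}}f_i^{b_i-1}v.$$
Both $b_i$ and $a_i-b_i+1$ lie between $1$ and $p-1$. So the right-hand side is nonzero
by induction, and $w\ne0$.
\end{proof}

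\begin{theorem}\label{bound}
If $\lam=\sum a_i\om_i$ is restricted and $|\supp(\lam)|=k$, then
$$\dim L(\lam)\ge N_k\prod_{i\in\supp(\lam)}\left\lceil\frac{a_i}{2}\right\rceil.$$
\end{theorem}

\begin{proof}
For each $i\in\supp(\lam)$ choose one of the $\lceil a_i/2\rceil$ integers $b_i$ with
$0\le b_i<a_i/2$, and put $b_i=0$ for the other $i$. By Lemma \ref{box},
$\mu:=\lam-\sum b_i\al_i$ is a weight of $L(\lam)$. The off-diagonal entries of the
Cartan matrix are nonpositive, so the coefficient of $\om_i$ in $\mu$ is at least
$a_i-2b_i$. Hence $\mu$ is dominant and $\supp(\mu)\supseteq\supp(\lam)$. By Lemmas
\ref{stab} and \ref{orbit}, the orbits of these weights $\mu$ are disjoint and each has
length at least $N_k$.
\end{proof}

\subsection{A zeta function estimate}
As in the complex case \cite{LL}, we consider
$$Z(s):=\sum_{\lam}(\dim L(\lam))^{-s},\qquad s>1,$$
where now $\lam$ runs over the nonzero restricted weights. Each such $\lam$ with
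$\dim L(\lam)\le n$ contributes at least $n^{-s}$, so
\begin{equation}\label{count}
  R_n(\GC)\le1+n^sZ(s).
\end{equation}

\begin{theorem}\label{alg}
We have $R_n(\GC)\le e^{2\zeta(s)}n^s$ for all $s>1$, and $R_n(\GC)\le n^2$.
\end{theorem}

\begin{proof}
1) There are $\binom rk$ supports of size $k$, and
$\sum_{a\ge1}\lceil a/2\rceil^{-s}=2\zeta(s)$. So Theorem \ref{bound} gives
\begin{equation}\label{zeta}
  Z(s)\le\sum_{k=1}^r\binom rk\frac{(2\zeta(s))^k}{N_k^s}
  =\sum_{k=1}^r\frac{(2\zeta(s))^k}{k!}\prod_{x=r-k+1}^{r}\frac{x}{(x+1)^s}.
\end{equation}
Every factor of the product is less than $1$. Thus $Z(s)\le e^{2\zeta(s)}-1$, and the
first bound follows from (\ref{count}).

2) If $\lam$ is restricted and $\dim L(\lam)\le n$, then all $a_i\le n-1$ by Lemma
\ref{box}. Hence $R_n(\GC)\le n^r$, and for the second bound we may assume $r\ge3$. Take
$s=2$ in (\ref{zeta}). Each factor $x/(x+1)^2$ is at most $1/4$, and the factor with
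$x=r$ is at most $3/16$. Therefore
$$Z(2)\le\frac34\sum_{k\ge1}\frac{(\zeta(2)/2)^k}{k!}
  =\frac34\bigl(e^{\pi^2/12}-1\bigr)=0.957\ldots<1.$$
By (\ref{count}), the integer $R_n(\GC)$ is less than $n^2+1$.
\end{proof}

\section{Characteristic $2$}

Here the orbit of the highest weight is enough.

\begin{theorem}\label{two}
If $p=2$, then $R_n(\GC)\le n$.
\end{theorem}

\begin{proof}
Let $k$ be the largest size of the support of a restricted weight $\lam$ with
$\dim L(\lam)\le n$. Then $N_k\le n$ by Lemma \ref{orbit}. As $p=2$, a restricted weight
is determined by its support, so it suffices to show that $\{1,\dots,r\}$ has at most
$N_k$ subsets of size at most $k$.

Now $N_k$ is the number of sequences of $k$ distinct elements of $\{0,1,\dots,r\}$. Send
such a sequence to the set of its terms preceding $0$, or to the set of all its terms if
$0$ does not occur. Every subset of $\{1,\dots,r\}$ of size at most $k$ arises in this
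way.
\end{proof}

\section{Symmetric and alternating groups}

In this section $p=0$ is allowed. Let $S$ be $\SSS_r$ or $\AAA_r$ with $r\ge5$, and let
$G$ be a covering group of $S$. That is, $G/Z=S$ for a central, possibly trivial,
subgroup $Z\le[G,G]$. For $5\le m\le r$, let $H_m$ be the inverse image in $G$ of the
alternating group on $\{1,\dots,m\}$. We write $P(m)$ for the number of partitions of $m$
and $k(X)$ for the number of conjugacy classes of a finite group $X$.

We use three classical results. The first is due to Schur.

\begin{lemma}\label{schur} {\rm \cite[Chapter 2]{HH}}
If $S$ is $\AAA_6$ or $\AAA_7$, then $|Z|\le6$. In all other cases $|Z|\le2$, and if
$|Z|=2$, a product of two disjoint transpositions lifts to an element of order $4$. In
particular, in these cases $H_m$ is perfect for $5\le m\le r$. \hfill$\Box$
\end{lemma}

\begin{lemma}\label{mindeg} {\rm \cite[Proposition 5.3.7]{KL}}
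For $m\ge9$, an irreducible projective representation of $\AAA_m$ over $\FF$ has degree
$1$ or degree at least $7$. \hfill$\Box$
\end{lemma}

\begin{lemma}\label{james} {\rm \cite[Theorem 12.1]{J1}}
Let $\nu$ be a partition of $r$, and let $M^\nu$ be the permutation $\FF\SSS_r$-module
on the cosets of the Young subgroup $\SSS_\nu$. In the usual labelling of the irreducible
modules $D^\mu$ by $p$-regular partitions, each composition factor of $M^\nu$ is some
$D^\mu$ with $\mu$ dominating $\nu$; in particular, $\mu_1\ge\nu_1$. \hfill$\Box$
\end{lemma}

\subsection{Fixed vectors}
We show that a module of small dimension has a vector fixed by a large subgroup $H_m$,
and that few irreducible modules have such a vector.

\begin{propo}\label{halve}
Let $j\ge0$ and $3j+9\le m\le r$. If $U$ is a nonzero $\FF H_m$-module with
$\dim U<7\cdot2^j$, then $H_{m-3j}$ fixes a nonzero vector of $U$.
\end{propo}

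\begin{proof}
We use induction on $j$. Passing to a submodule, we may assume that $U$ is irreducible,
so that $Z$ acts by scalars. If $\dim U=1$, the perfect group $H_m$ acts trivially. By
Lemma \ref{mindeg}, this settles the case $j=0$.

Suppose that $j\ge1$ and $\dim U>1$. The elements of $H_m$ acting by scalars form a
proper normal subgroup containing $Z$, and this subgroup equals $Z$ because $\AAA_m$ is
simple. So a lift $g$ of the $3$-cycle $(m-2,m-1,m)$ does not act by a scalar. Moreover,
$g$ centralizes $H_{m-3}$, since $h\mapsto[g,h]$ is a homomorphism from this perfect
group to $Z$.

Let $c$ be an eigenvalue of $g$ on $U$. The kernel and the image of $g-c$ are nonzero
$H_{m-3}$-submodules whose dimensions add up to $\dim U$. One of them has dimension less
than $7\cdot2^{j-1}$, and the induction hypothesis applies to it.
\end{proof}

\begin{lemma}\label{few}
Let $0\le l\le r-2$. At most $2\sum_{i=0}^lP(i)$ irreducible $\FF S$-modules contain a
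nonzero vector fixed by $\AAA_{r-l}$.
\end{lemma}

\begin{proof}
Each such module is a quotient of $X:=\Ind_{\AAA_{r-l}}^S\FF$. Put
$M:=M^{(r-l,1^l)}=\Ind_{\SSS_{r-l}}^{\SSS_r}\FF$. A partition $\mu$ of $r$ with
$\mu_1\ge r-l$ is determined by $(\mu_2,\mu_3,\dots)$, which is a partition of some
$i\le l$. So by Lemma \ref{james}, $M$ has at most $\sum_{i=0}^lP(i)$ non-isomorphic
composition factors.

If $S=\SSS_r$, then $X$ has a filtration with factors $M$ and $M\otimes\sgn$. If
$S=\AAA_r$, then $X$ is the restriction of $M$, and each irreducible $\FF\SSS_r$-module
has at most two composition factors over $\AAA_r$. In either case $X$ has at most twice
as many non-isomorphic composition factors as $M$.
\end{proof}

\subsection{Partitions and class numbers}

\begin{lemma}\label{part}
{\rm (i)} $P(m+3)\le5P(m)$ for all $m\ge0$.

{\rm (ii)} $R_n(G)\le k(G)\le\max(54,2P(r))$.
\end{lemma}

\begin{proof}
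(i) Let $m\ge2$. Exactly $P(m-1)$ partitions of $m$ have a part equal to $1$. The others
inject into the partitions of $m-2$: replace one smallest part, say $d$, by $d-2$ parts
equal to $1$. So $P(m)\le P(m-1)+P(m-2)$. Hence, for $m\ge1$,
$$P(m+3)\le2P(m+1)+P(m)\le3P(m)+2P(m-1)\le5P(m).$$
For $m=0$ we have $P(3)=3$.

(ii) The first inequality is standard, and $k(G)\le|Z|\,k(S)$ since $Z$ is central. As
$k(\AAA_6)=7$, $k(\AAA_7)=9$ and $k(\SSS_r)=P(r)$, by Lemma \ref{schur} it remains to see
that $k(\AAA_r)\le P(r)$. The classes of $\SSS_r$ that split in two in $\AAA_r$ are those
whose cycle type has distinct odd parts. Replacing the largest part $d$ by the two parts
$d-1$ and $1$ maps them injectively to classes of odd permutations, and the claim
follows.
\end{proof}

\subsection{The large range: $n\ge7$}

\begin{propo}\label{large}
If $n\ge7$, then $R_n(G)\le n^{2.5}$.
\end{propo}

\begin{proof}
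Choose $j\ge1$ with $7\cdot2^{j-1}\le n<7\cdot2^j$.

Suppose first that $r\ge3j+9$. By Proposition \ref{halve}, an irreducible
$\FF G$-module of dimension at most $n$ has a nonzero vector fixed by $H_{r-3j}$. This
subgroup contains $Z$, which acts by scalars and therefore trivially. So Lemma \ref{few}
applies with $l=3j$. Since $P(i)\le5^{\lceil i/3\rceil}$ by Lemma \ref{part}(i), we get
$$R_n(G)\le2\sum_{i=0}^{3j}P(i)\le2+6(5+5^2+\dots+5^j)<40\cdot5^{j-1}.$$

If instead $r\le3j+8$, then Lemma \ref{part} and $P(11)=56$ give
$$R_n(G)\le2P(3j+8)\le112\cdot5^{j-1}.$$

As $112<7^{2.5}$ and $5<2^{2.5}$, in both cases
$R_n(G)<(7\cdot2^{j-1})^{2.5}\le n^{2.5}$.
\end{proof}

\subsection{The small range: $n\le6$}
We record the few character degrees that are needed.

\begin{lemma}\label{table} {\rm \cite{Atlas,JLPW}}
For $5\le r\le8$, the irreducible $\FF$-representations of degree at most $4$ of the
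universal cover of $\AAA_r$ have the following degrees, where $d_m$ stands for $m$
representations of degree $d$.
$$\begin{array}{c|l|l|l|l|l}
r & p=2 & p=3 & p=5 & p=7 & \mbox{other }p\\ \hline
5 & 1,2_2,4 & 1,2_2,3_2,4 & 1,2,3,4 & 1,2_2,3_2,4_2 & 1,2_2,3_2,4_2\\
6 & 1,3_4,4_2 & 1,2_2,3_2,4 & 1,3_2,4_2 & 1,3_4,4_2 & 1,3_4,4_2\\
7 & 1,4_2 & 1,4_2 & 1,3_2,4_2 & 1,4 & 1,4_2\\
8 & 1,4_2 & 1 & 1 & 1 & 1
\end{array}$$
Whenever there are two of degree $2$, the automorphism induced by a transposition
interchanges them. \hfill$\Box$
\end{lemma}

\begin{propo}\label{small}
If $2\le n\le6$, then $R_n(G)\le n^{2.5}$.
\end{propo}

\begin{proof}
1) The subgroup $H:=H_r$ is a perfect central extension of $\AAA_r$ and has index at most
$2$ in $G$. If $r\ge9$, then by Proposition \ref{halve} with $j=0$, it fixes a nonzero
vector in each irreducible $\FF G$-module of dimension at most $6$. Being normal, it acts
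trivially on such a module, and so $R_n(G)\le2$. If $r\le8$, then $P(r)\le22$, and Lemma
\ref{part}(ii) gives $R_n(G)\le54<5^{2.5}$.

2) It remains to treat $r\le8$ and $n\le4$. At most two irreducible $\FF G$-modules
contain a given irreducible $\FF H$-module $U$, since each is a quotient of $\Ind_H^GU$
of dimension at least $\dim U$. By Lemma \ref{table}, $R_4(H)\le7$. Hence
$R_4(G)\le14<3^{2.5}$, which settles $n=3,4$.

An irreducible $\FF G$-module of dimension $2$ remains irreducible over $H$, as otherwise
the perfect group $H$ would act trivially by Clifford's theorem. Its restriction is
$G$-invariant, so Lemma \ref{table} leaves at most one possibility for this restriction.
Thus $G$ has at most two irreducible modules of dimension $2$, and at most two of
dimension $1$. So $R_2(G)\le4<2^{2.5}$.
\end{proof}

Theorems \ref{alg} and \ref{two} prove part (i) of Theorem \ref{main}, and Propositions
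\ref{large} and \ref{small} prove part (ii).

\end{document}
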